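\documentclass[leqno,centertags]{amsart}

\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Higher weight spectra of Veronese codes by counting]{Higher weight spectra of Veronese codes by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{94B05, 94B27, 51E20}

\begin{abstract}
We consider the Veronese code, whose words are the quadratic forms on the projective plane over $\Fq$. We give a short, self-contained proof of the formulas of Johnsen and Verdure for its higher weight spectra. Subcodes with at least three common zeros are described by spaces of linear forms, and the remaining ones are found by double counting.
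\end{abstract}

\maketitle

\section{Introduction}

The Veronese code $C_q$ is the projective Reed--Muller code of order two on the plane over $\Fq$. A subcode is a linear system of conics, and its weight is the number of rational points that are not base points. To find the higher weight spectra of $C_q$ is thus to count linear systems of conics by dimension and number of rational base points.

This was done by Johnsen and Verdure \cite{JV}. Starting from the classification of conics over $\Fq$, they list the minimal sets of each nullity in a matroid of the code. They then find the Betti numbers of six Stanley--Reisner rings, solving the Herzog--K\"uhl equations by computer, and convert these first into generalized weight polynomials and then into spectra. The affine analogue is treated along the same lines in \cite{GJLP}.

Other methods have been used since. Anderssen and Johnsen \cite{AJ} obtain the weight polynomials from the lattice of flats, and work out $C_3$ from the list in \cite{JV}. Kaipa and Pradhan \cite{KP} treat the ternary code of the Veronese threefold by counting point sets of every size and rank and applying formulas of Jurrius and Pellikaan \cite{JP}. Closest to the present article is the work of Kaplan and Matei \cite{KM}, inspired by Elkies. Their count of pairs of conics amounts to the second spectrum of $C_q$. They set aside the pairs with a common component, and find the rest from B\'ezout's theorem, a MacWilliams identity, and the dual words of weight at most four. Kusejko \cite{Ku} counts pairs of smooth conics by number of common points through successive subtraction.

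Like Kaplan and Matei, we will count the subcodes with many zeros directly and get the others from linear identities. The simplification comes from letting ``many'' mean three. The quadratic forms through three collinear points are a fixed linear form times an arbitrary one. Those through a triangle are the linear forms in $yz,zx,xy$, which is the classical quadratic Cremona transformation. In both cases the zeros of a subcode are read off from a line, a point or the empty set. Three unknowns remain in each dimension, and they satisfy a triangular system of three equations.

We therefore need neither the classification of conics nor B\'ezout's theorem, and we never ask how many conditions four or more points impose. No matroids, dual codes or extension fields appear. The argument is the same for all dimensions and all $q$, including $q=2,3$. It quotes nothing beyond undergraduate algebra, and the arithmetic is written out below.

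\section{Definitions and notation}

Let $q$ be any prime power, and write $\PP^2$ for the set of $\Fq$-rational points of the projective plane. We put
\[
n=q^2+q+1,\qquad m=\binom{q+1}{2},\qquad N=\binom n2=nm .
\]
There are $n$ points and $n$ lines. A \emph{triangle} is a set of three non-collinear points. Since $q^2$ points lie off a given line, there are $Nq^2/3$ triangles.

Let $S_1$ and $S_2$ be the spaces of linear and of quadratic forms in $x,y,z$ over $\Fq$, and choose vectors $P_1,\dots,P_n$ representing the points of $\PP^2$.

\begin{definition}
The Veronese code is $C_q=\{(f(P_1),\dots,f(P_n)) : f\in S_2\}$.
\end{definition}

The values of $f$ at $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ determine its six coefficients. We may therefore identify $C_q$ with $S_2$, and subcodes with subspaces of $S_2$.

\subsection{Zeros, weights and spectra}

For a space $D$ of forms, let $Z(D)\subset\PP^2$ be the set of common zeros of its elements. We call these points the \emph{zeros} of $D$.

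\begin{definition}
The weight of a subcode $D$ is the size $n-|Z(D)|$ of its support. For $1\leqslant r\leqslant 6$, let $A^{(r)}_w$ be the number of subcodes of dimension $r$ and weight $w$. These numbers are the higher weight spectra of $C_q$.
\end{definition}

When $r$ is fixed we write $a_j=A^{(r)}_{n-j}$ for the number of $r$-dimensional subcodes with exactly $j$ zeros. A linear change of coordinates preserves dimensions, numbers of zeros and collinearity, so we will choose coordinates freely.

\subsection{Linear forms and Gaussian coefficients}

The map $U\mapsto Z(U)$ is a bijection from the $r$-dimensional subspaces of $S_1$ to the lines of $\PP^2$ if $r=1$, and to the points if $r=2$. For $r=3$ we have only $U=S_1$, with $Z(U)=\emptyset$.

The number of $r$-dimensional subspaces of $\Fq^k$ is $\gb kr=\prod_{i=0}^{r-1}\frac{q^{k-i}-1}{q^{r-i}-1}$. It is $0$ for $r>k$, and equals $\gb k{k-r}$ otherwise. Besides $\gb k1=q^{k-1}+\dots+q+1$, we will use
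\begin{align*}
\gb42&=q^4+q^3+2q^2+q+1, & \gb52&=q^6+q^5+2q^4+2q^3+2q^2+q+1,\\
\gb61&=n(q^3+1), & \gb62&=n(q^6+q^4+q^3+q^2+1),
\end{align*}
\[
\gb63=q^9+q^8+2q^7+3q^6+3q^5+3q^4+3q^3+2q^2+q+1 .
\]

\section{Main theorem}

We state the result for $q\geqslant4$, as in \cite{JV}. This hypothesis serves only to make the listed weights distinct, and Section~\ref{sec:small} removes it.

\begin{theorem}[Johnsen--Verdure]\label{th:main}
For $q\geqslant4$, the non-zero numbers $A_w^{(r)}$ of $C_q$ are the following.
\begin{gather*}
A^{(1)}_{q^2-q}=\tfrac{q^4+2q^3+2q^2+q}{2},\qquad
A^{(1)}_{q^2}=q^5+q+1,\qquad
A^{(1)}_{q^2+q}=\tfrac{q^4-q}{2},\\[6pt]
A^{(2)}_{q^2-1}=q^4+q^3+q^2,\qquad
A^{(2)}_{q^2}=q^3+2q^2+2q+1,\\
A^{(2)}_{q^2+q-3}=\tfrac{q^8-q^6-q^5+q^3}{24},\qquad
A^{(2)}_{q^2+q-2}=\tfrac{q^7+q^6-q^4-q^3}{2},\\
A^{(2)}_{q^2+q-1}=\tfrac{q^8+5q^6+7q^5+4q^4-q^3-4q^2}{4},\\
A^{(2)}_{q^2+q}=\tfrac{2q^8+3q^7+q^6+4q^5+9q^4+5q^3-6q}{6},\qquad
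A^{(2)}_{q^2+q+1}=\tfrac{3q^8+q^6-3q^5-q^3}{8},\\[6pt]
A^{(3)}_{q^2}=q^2+q+1,\qquad
A^{(3)}_{q^2+q-2}=\tfrac{q^6+2q^5+2q^4+q^3}{6},\\
A^{(3)}_{q^2+q-1}=\tfrac{q^7+2q^6+3q^5+3q^4+2q^3+q^2}{2},\qquad
A^{(3)}_{q^2+q}=\tfrac{2q^8+2q^7+3q^6+2q^5+4q^4+3q^3+2q^2}{2},\\
A^{(3)}_{q^2+q+1}=\tfrac{6q^9+3q^7+2q^6+q^5-5q^4+2q^3-3q^2}{6},\\[6pt]
A^{(4)}_{q^2+q-1}=\tfrac{q^4+2q^3+2q^2+q}{2},\qquad
A^{(4)}_{q^2+q}=q^6+2q^5+2q^4+q^3+q^2+q+1,\\
A^{(4)}_{q^2+q+1}=\tfrac{2q^8+2q^7+2q^6+q^4-q}{2},\\[6pt]
A^{(5)}_{q^2+q}=q^2+q+1,\qquad
A^{(5)}_{q^2+q+1}=q^5+q^4+q^3,\qquad
A^{(6)}_{q^2+q+1}=1 .
\end{gather*}
\end{theorem}

We first count the subcodes with three collinear zeros (Proposition~\ref{pr:line}), and then the other subcodes with at least three zeros (Proposition~\ref{pr:triangle}). This gives $a_j$ for all $j\geqslant3$. Lemma~\ref{le:count} then gives $a_2$, $a_1$ and $a_0$ in turn. All three statements hold for every $q$.

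\subsection{Subcodes with at least three zeros}

\begin{proposition}\label{pr:line}
The non-zero subcodes that have three collinear zeros are distributed as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|cc|c}
\text{dimension} & 1&1&2&2&3\\
\text{number of zeros} & 2q+1&q+1&q+2&q+1&q+1\\ \hline
\text{number of subcodes} & N&n&nq^2&n(q+1)&n
\end{array}
\]
\end{proposition}

\begin{proof}
Let $L$ be the line $\ell=0$. If $f\in S_2$ vanishes at three points of $L$, then its restriction to $L$ is a binary quadratic form with three zeros. This restriction is thus the zero form, and $\ell$ divides $f$. So the subcodes in question are exactly the spaces $D=\ell U$, with $\ell\neq0$ a linear form and $U\neq0$ a subspace of $S_1$. We have $\dim D=\dim U$ and
\[
Z(D)=L\cup Z(U).
\]
In dimension $1$, unique factorization matches these subcodes with the $N$ unordered pairs of distinct lines and the $n$ repeated lines. In dimensions $2$ and $3$, the set $Z(U)$ has at most one point, so $L$ is the only line in $Z(D)$, and $D$ determines $L$ and $U$. For each of the $n$ lines $L$, the set $Z(U)$ is one of the $q^2$ points off $L$, one of the $q+1$ points on $L$, or empty.
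\end{proof}

\begin{proposition}\label{pr:triangle}
The subcodes that have at least three zeros, no three of them collinear, are distributed as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|cc|c}
\text{dimension} & 1&2&2&3\\
\text{number of zeros} & q+1&4&3&3\\ \hline
\text{number of subcodes} & nq^2(q-1)&\frac1{12}Nq^2(q-1)^2&Nq^2(q-1)&\frac13Nq^2
\end{array}
\]
\end{proposition}

\begin{proof}
We first count those that vanish on a given triangle $\Delta$, whose vertices we take to be $(1:0:0)$, $(0:1:0)$, $(0:0:1)$. The forms vanishing on $\Delta$ have the basis $yz,zx,xy$. Hence the subcodes $D$ vanishing on $\Delta$ correspond bijectively to the subspaces $U\subset S_1$ of the same dimension, through $D=\{u(yz,zx,xy):u\in U\}$. Then
\[
Z(D)=\Delta\cup\sigma^{-1}(Z(U)),
\]
where $\sigma:\PP^2\setminus\Delta\to\PP^2$ sends $(x:y:z)$ to $(yz:zx:xy)$. Let $G$ be the set of the $(q-1)^2$ points with $xyz\neq0$. On $G$ we have $\sigma(x:y:z)=(x^{-1}:y^{-1}:z^{-1})$, so $\sigma$ permutes $G$. Each side of $\Delta$ has $q-1$ points that are not vertices, and $\sigma$ sends them to the opposite vertex.

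If $Z(U)$ contains a vertex, then $Z(D)$ contains the opposite side, and $D$ is not to be counted. Suppose that $Z(U)$ contains no vertex. Then $Z(D)$ meets the sides only in the vertices, and
\[
|Z(D)|=3+|Z(U)\cap G| .
\]
Moreover $Z(D)$ contains no line: it contains no side, and any other line misses two vertices, so meets the side joining them in a point that is not a vertex. By the proof of Proposition~\ref{pr:line}, no three zeros of $D$ are then collinear. The sets $Z(U)$ that contain no vertex are:
\begin{itemize}
\item the $(q-1)^2$ lines $ax+by+cz=0$ with $abc\neq0$, each of which meets the sides in three distinct points, so that $|Z(D)|=3+(q-2)=q+1$;
\item the $(q-1)^2$ points of $G$, for which $|Z(D)|=4$;
\item the $3(q-1)$ points outside $G\cup\Delta$, for which $|Z(D)|=3$;
\item the empty set, for which $|Z(D)|=3$.
\end{itemize}
As $\Delta$ runs through the $Nq^2/3$ triangles, a subcode with $j$ zeros, no three collinear, is met $\binom j3$ times. We therefore multiply these four counts by $Nq^2/3$, and divide them by $\binom{q+1}3=m(q-1)/3$, $4$, $1$ and $1$ respectively.
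\end{proof}

\subsection{Double counting and weight spectra}

The next lemma is the standard computation of the first moments of a weight distribution (compare \cite{Pl}, and \cite{Kl} for subcodes).

\begin{lemma}\label{le:count}
For each dimension $r$ we have
\[
a_2=N\gb4r-\sum_{j\geqslant3}\binom j2a_j,\qquad
a_1=n\gb5r-\sum_{j\geqslant2}ja_j,\qquad
a_0=\gb6r-\sum_{j\geqslant1}a_j .
\]
\end{lemma}

\begin{proof}
Let $X$ be a set of $i\leqslant2$ points. In suitable coordinates, a form vanishes on $X$ exactly when the first $i$ of the monomials $x^2,y^2$ have coefficient zero. So $\gb{6-i}r$ subcodes $D$ of dimension $r$ vanish on $X$. Counting the pairs $(X,D)$ with $X\subset Z(D)$ in two ways gives $\sum_j\binom ji a_j=\binom ni\gb{6-i}r$ for $i=2,1,0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each $r$ we insert the numbers from Propositions~\ref{pr:line} and~\ref{pr:triangle} into Lemma~\ref{le:count}, using $N=nm$.

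For $r=1$ they are $a_{2q+1}=N$ and $a_{q+1}=n+nq^2(q-1)=n(q^3-q^2+1)$. Hence
\begin{align*}
a_2/N&=\gb41-q(2q+1)-(q^3-q^2+1)=0,\\
a_1/n&=\gb51-(2q+1)m-(q+1)(q^3-q^2+1)=\tfrac12(q^2-q),\\
a_0/n&=(q^3+1)-m-(q^3-q^2+1)-\tfrac12(q^2-q)=0 .
\end{align*}

For $r=2$ they are $a_{q+2}=nq^2$, $a_{q+1}=n(q+1)$, $a_4=\frac1{12}Nq^2(q-1)^2$ and $a_3=Nq^2(q-1)$. Hence
\begin{align*}
a_2/N&=\gb42-q(q+2)-(q+1)-\tfrac12q^2(q-1)^2-3q^2(q-1)\\
&=\tfrac12(q^4-2q^3+7q^2-4q),\\[4pt]
a_1/n&=\gb52-q^2(q+2)-(q+1)^2-m(4a_4+3a_3+2a_2)/N\\
&=(q^6+q^5+2q^4+q^3-q^2-q)-\tfrac m3(4q^4+q^3+13q^2-12q)\\
&=\tfrac16(2q^6+q^5-2q^4+5q^3+6q^2-6q),\\[4pt]
a_0/n&=(q^6+q^4+q^3+q^2+1)-q^2-(q+1)-m(a_4+a_3+a_2)/N-a_1/n\\
&=(q^6+q^4+q^3-q)-\tfrac m{12}(7q^4-2q^3+31q^2-24q)-a_1/n\\
&=\tfrac18(3q^6-3q^5+q^4-q^3).
\end{align*}

For $r=3$ they are $a_{q+1}=n$ and $a_3=\frac13Nq^2$. Hence
\begin{align*}
a_2/N&=\gb43-1-q^2=q^3+q,\\
a_1/n&=\gb53-(q+1)-m(2q^3+q^2+2q)=\tfrac12(2q^6+q^4+q^3+2q^2),\\
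a_0&=\gb63-n-N(q^3+\tfrac13q^2+q)-a_1\\
&=\tfrac16(6q^9+3q^7+2q^6+q^5-5q^4+2q^3-3q^2).
\end{align*}

For $r\geqslant4$ no subcode has three zeros. For $r=4$ we get $a_2=N$ and
\begin{align*}
a_1/n&=\gb54-2m=q^4+q^3+1,\\
a_0/n&=(q^6+q^4+q^3+q^2+1)-m-a_1/n=q^6+\tfrac12(q^2-q).
\end{align*}
For $r=5$ we get $(a_2,a_1,a_0)=(0,n,nq^3)$, and for $r=6$ we get $(0,0,1)$.

Finally $a_j=A^{(r)}_{n-j}$. With $n=q^2+q+1$ and $N=\frac12(q^4+2q^3+2q^2+q)$ multiplied out, these are the stated values.
\end{proof}

\section{The cases of binary and ternary codes}\label{sec:small}

Let $q=2$ or $3$. Every column in the tables of Propositions~\ref{pr:line} and~\ref{pr:triangle} still refers to at least three zeros, and it makes the same contribution as before to the sums in Lemma~\ref{le:count}. The formulas for $a_2,a_1,a_0$ are therefore unchanged. Thus Theorem~\ref{th:main} remains true, provided that entries with the same $r$ and $w$ are added. For $q=3$ this happens only in $A_9^{(2)}=52+234$. For $q=2$ it happens in $A^{(2)}_3=28+7$, $A^{(2)}_4=21+84$ and $A^{(3)}_4=7+28$. Evaluating the formulas, we recover the two remaining spectra stated in \cite{JV}.

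\begin{theorem}
The non-zero numbers $A^{(r)}_w$ of $C_3$ are
\[
\begin{array}{c|rrrrrrr}
r\backslash w&6&8&9&10&11&12&13\\ \hline
1&78&&247&&&39&\\
2&&117&286&1404&3042&3705&2457\\
3&&&13&234&2340&10296&20997\\
4&&&&&78&1417&9516\\
5&&&&&&13&351\\
6&&&&&&&1
\end{array}
\]
\end{theorem}

\begin{theorem}
The non-zero numbers $A^{(r)}_w$ of $C_2$ are
\[
\begin{array}{c|rrrrrr}
r\backslash w&2&3&4&5&6&7\\ \hline
1&21&&35&&7&\\
2&&35&105&210&210&91\\
3&&&35&210&560&590\\
4&&&&21&175&455\\
5&&&&&7&56\\
6&&&&&&1
\end{array}
\]
\end{theorem}

\end{document}
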